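\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}\newcommand{\ve}{\varepsilon}
\newcommand{\n}{\mathbf n}\newcommand{\x}{\mathbf x}
\newcommand{\ba}{\mathbf a}\newcommand{\bv}{\mathbf v}
\newcommand{\bk}{\mathbf k}\newcommand{\bs}{\mathbf s}
\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}\newcommand{\cV}{\mathcal V}
\newcommand{\fS}{\mathfrak S}\newcommand{\sfl}{\mathsf\Lambda}
\newcommand{\lx}{\lessapprox}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sumd}{\sideset{}{^\dagger}\sum}
\renewcommand{\d}{\,\mathrm d}

\begin{document}

\title{A secondary term in the divisor problem for split binary cubic forms}
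\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the sum of the divisor function over the values of a product of three binary linear forms has a positive secondary term of order $X^{3/2}$. We estimate the remaining error and relate it to Dirichlet's divisor problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\tau(n)$ be the number of positive divisors of a non-zero integer $n$, and put $\tau(t)=0$ for all other real $t$. Given a binary cubic form $C\in\ZZ[x_1,x_2]$, we are interested in
$$
T(X)=\sum_{1\le x_1,x_2\le X}\tau(C(x_1,x_2)).
$$
Irreducible forms were treated by Greaves \cite{Gr} and Daniel \cite{Da}. In this paper $C=L_1L_2L_3$, for pairwise non-proportional linear forms $L_i\in\ZZ[x_1,x_2]$. Browning \cite[Theorem 1]{Br} proved that
\begin{equation}\label{eq:br}
T(X)=X^2P(\log X)+O(X^{\frac74+\ve})
\end{equation}
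for a cubic polynomial $P$. Implied constants may always depend on $\ve$ and the $L_i$.

The closest later result is due to Bettin \cite{Be}. He summed $\tau(m)\tau(n)\tau(am+bn)$ against a smooth function of $mn(am+bn)/X^3$, with error $O(X^{3/2+\ve})$. He also reported numerical evidence for a further term of size $X^{3/2}$, up to logarithms. Smoothly weighted sums over lopsided regions were studied by Blomer \cite{Bl}.

We identify the next term in \eqref{eq:br}, keeping the sharp cut-off. Write
$$
\Delta(y)=\sum_{1\le n\le y}\tau(n)-y(\log y+2\gamma-1),
$$
and call $\theta\in[\frac14,\frac13]$ \emph{admissible} if $\Delta(y)\ll y^{\theta+\ve}$ for all $\ve>0$, as $y\to\infty$. Huxley \cite{Hu} showed that $\frac{131}{416}$ is admissible, and $\frac14$ is conjectured to be.

\begin{thm}\label{t:1}
Let $\theta$ be admissible. There is a constant $c>0$, depending on $C$, such that
$$
T(X)=X^2P(\log X)+cX^{\frac32}+E(X),\qquad E(X)\ll X^{\frac{13}{10}+\ve}+X^{1+\theta+\ve}.
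$$
The first term in the bound can be omitted if $x_1x_2\mid C$. The second can be omitted if $x_1\nmid C$ and $x_2\nmid C$.
\end{thm}

Thus the true exponent in \eqref{eq:br} is exactly $\frac32$, for every $C$. Moreover $E(X)\ll X^{547/416+\ve}$, where $\frac{547}{416}=1.3149\ldots$. The next result shows that the term $X^{1+\theta+\ve}$ cannot be avoided.

\begin{thm}\label{t:2}
Let $C=x_1x_2(x_1+x_2)$ and $\theta\in[\frac14,\frac13]$. Then $E(X)\ll X^{1+\theta+\ve}$ for all $\ve>0$ if and only if $\theta$ is admissible.
\end{thm}

One would like to replace $\frac{13}{10}$ by $\frac54$ for every $C$. We have achieved this only when $x_1x_2\mid C$.

Both theorems come from an auxiliary sum. Let $r_i$ be the resultant of $L_j,L_k$, for $(i,j,k)$ a cyclic permutation of $(1,2,3)$. Putting $n_i=r_iL_i(\x)$ identifies $\RR^2$ with the plane
$$
\Pi=\{\n\in\RR^3:n_1+n_2+n_3=0\},
$$
which we give the measure $\d\n=\d n_1\d n_2$. Let $\sfl$ and $\cR$ be the images of $\ZZ^2$ and $(0,1]^2$. The index of $\sfl$ in $\Pi\cap\ZZ^3$ is $N=|r_1r_2r_3|$. For $\ba\in\NN^3$ and $\cP\subset\Pi$ we set $A=a_1a_2a_3$ and
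$$
S(\cP;\ba)=\sum_{\n\in\sfl\cap\cP}\prod_{i=1}^3\tau\Big(\frac{n_i}{a_i}\Big),\qquad
J(\n)=\int_{-\infty}^\infty\frac{\d t}{|t(t-n_1)(t+n_2)|^{1/2}}.
$$
Let $(\varpi,\delta)=(\frac54,0)$ if $x_1x_2\mid C$, and $(\varpi,\delta)=(\frac{13}{10},\frac12)$ otherwise.

\begin{thm}\label{t:3}
For $X\ge1$ and $\ba\in\NN^3$ we have
$$
S(X\cR;\ba)=X^2P_\ba(\log X)+c_\ba X^{\frac32}\int_\cR J(\n)\d\n+\cD(X\cR)+O(A^{\frac14+\ve}X^{\varpi+\ve}).
$$
Here $P_\ba$ has degree at most $3$ and coefficients $O(A^\ve)$, the boundary term $\cD$ is given by \eqref{eq:D}, and
$$
c_\ba=\frac{\zeta(\frac12)^4}{2\zeta(2)}\prod_{p\mid NA}\sigma_p(\ba)\ll1,
$$
with $\sigma_p(\ba)$ given by \eqref{eq:sigma}.
\end{thm}

We smooth the boundary of $X\cR$ at a scale $H\ge X^{1/2}$. The cost of doing so is controlled in \S\ref{s:thin} by a fourth moment of short exponential sums. That estimate is in the spirit of the $L^4$ bound for $K$-types of Bernstein and Reznikov \cite{BR}. For the smooth sum we start from the hyperbola method, as in \cite{Br}, and then apply Poisson summation twice. The second zero frequency gives the term $X^{3/2}$. Analogous secondary terms and summation formulae for smoothly weighted points on quadrics are due to Getz \cite{Ge1,Ge2} and Tran \cite{Tr}.

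\section{Theorem \ref{t:3}: initial steps}\label{s:init}

We write $F\lx G$, or $F=O^*(G)$, if $F\ll(AX)^\ve G$ for all $\ve>0$. A quantity is \emph{negligible} if it is $O((AX)^{-B})$ for every $B$. We write $q\sim Q$ for $Q\le q<2Q$, and $c_q$ for the Ramanujan sum. Put $A'=N^2A$.

A \emph{polygon} will mean a convex polygon in $\{\n\in\Pi:|\n|\ll X\}$ whose sides lie on level lines of the five linear forms $n_1,n_2,n_3,x_1,x_2$.

On $\Pi\cap\ZZ^3$ the indicator function of $\sfl$ is $\EE_\beta e(\beta\cdot\n)$, the average being over the group of $\beta\in(N^{-1}\ZZ/\ZZ)^3$ that annihilate $\sfl$. Given $\beta$ and $\xi\in\QQ/\ZZ$, let $q_0$ be the denominator of $\xi$ and let $q_i$ be that of $a_i(\xi-\beta_i)$. Then
\begin{equation}\label{eq:qi}
q_i\le Nq_0,\qquad a_iq_i\ge q_0/N.
\end{equation}
We abbreviate $\EE_\beta\sum_{\xi\in\QQ/\ZZ}$ to $\sum^\dagger$, and put
$$
\ell_q(t)=\frac{\log|t|+2\gamma-2\log q}{q},\qquad
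\fS(\n)=\frac1A\sumd\prod_{i=1}^3\ell_{q_i}(n_i/a_i).
$$
By \eqref{eq:qi} we have $\int_{X\cR}\fS=X^2P_\ba(\log X)$, with $P_\ba$ as in Theorem \ref{t:3}.

The formulae $c_q(m)=\sum_{d\mid(q,m)}d\mu(q/d)$ and $\tau(dm)=\sum_{e\mid d}\mu(e)\tau(d/e)\tau(m/e)$ give a finite expansion
\begin{equation}\label{eq:gam}
\frac{\tau(m)c_q(m)}{\varphi(q)}=\sum_f\gamma_q(f)\tau(m/f),\qquad
\sum_f|\gamma_q(f)|f^{-\eta}\ll q^{\ve-\eta}\quad(0\le\eta\le1).
\end{equation}
Put $\Delta_q(y)=\sum_f\gamma_q(f)\Delta(y/f)$ for $y>0$, and extend this to an odd function. The sum of $\tau(m)c_q(m)/\varphi(q)$ over $1\le m\le y$ is $\int_0^y\ell_q+\Delta_q(y)$, the main term being identified by Vorono\"\i's formula \eqref{eq:vor}. For admissible $\theta$, and by the classical mean square bound for $\Delta$ (see \cite[Chapter XII]{Ti}), we have
\begin{equation}\label{eq:Dq}
\Delta_q(y)\ll q^\ve(|y|/q)^{\theta+\ve},\qquad \int_0^Y|\Delta_q(y)|\d y\ll q^\ve Y^{\frac54+\ve}.
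\end{equation}
For a polygon $\cP$ we put $\cD=\cD_1+\cD_2+\cD_3$, where
\begin{equation}\label{eq:D}
\cD_3(\cP)=\sum_{\mathcal I}\pm\sumd\Delta_{q_3}(h_{\mathcal I}/a_3)\int_{\mathcal I}\frac{\ell_{q_1}(n_1/a_1)\ell_{q_2}(n_2/a_2)}{a_1a_2}\d n_1
\end{equation}
and $\cD_1,\cD_2$ are defined symmetrically. Here $\mathcal I$ runs over the sides of $\cP$ on which $n_3$ has a constant value $h_{\mathcal I}$. The sign is $+$ if $n_3\le h_{\mathcal I}$ on $\cP$, and $-$ otherwise.

Our task is to estimate
$$
R(\cP)=S(\cP;\ba)-\int_\cP\fS-\cD(\cP).
$$
This is additive under dissection into $O(1)$ polygons, up to an error $O^*(X)$ from lattice points on the sides.

A \emph{weight of scale $H$} is a smooth function $W=\int1_\cP\d\pi(\cP)$, where $\pi$ is a given measure of total variation $O(1)$ on polygons. We require that $\min|n_i|\gg H$ on its support, and that its derivatives of order $l$ are $O_l(H^{-l})$. We put $R(W)=\int R(\cP)\d\pi(\cP)$ and $W_m(\n)=W(m^2\n)$.

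\begin{lem}\label{l:thin}
Let $H\ge X^{1/2}$. If the polygon $\cP$ lies within $O(H)$ of a level line of one of the five forms, then $R(\cP)\lx XH^{1/2}$.
\end{lem}

\begin{lem}\label{l:smooth}
Let $W$ be a weight of scale $H$, with $X^{1/2}\le H\le X$. Put $c'_\ba=c_\ba\sum_{(m,A')=1}m^{-2}$. Then
$$
\sum_{\substack{m\le\sqrt X\\(m,A')=1}}mR(W_m)=c'_\ba\int WJ
+O^*\Big(X^{\frac54}+\frac{A^{\frac12}X^{\frac32}}{H^{\frac12}}+\frac{AX^{2+\delta}}{H^{\frac32+\delta}}\Big).
$$
\end{lem}

We first deduce Theorem \ref{t:3} from these lemmas. Put
$$
R^*(X)=\sum_{m\le\sqrt X,\ (m,A')=1}mR(m^{-2}X\cR).
$$
By M\"obius inversion, and since $\varpi>1$, it suffices to prove that
\begin{equation}\label{eq:Rstar}
R^*(X)=c'_\ba X^{\frac32}\int_\cR J+O^*(A^{\frac14}X^\varpi).
\end{equation}
If $A>X$ this follows from Lemma \ref{l:thin} with $H=X$.

Otherwise take $H=(AX)^{1/2}$ if $\delta=0$, and $H=A^{2/5}X^{3/5}$ if $\delta=\frac12$. Let $W$ be the convolution of the indicator function of $\{\n\in X\cR:\min|n_i|\ge2H\}$ with a smooth bump of mass $1$ and radius $H$. Then $1_{X\cR}-W$ is an average of signed sums of $O(1)$ polygons as in Lemma \ref{l:thin}. That lemma, with $X/m^2$ and $H/m$ in place of $X$ and $H$, shows that $R^*(X)$ differs from the sum in Lemma \ref{l:smooth} by $O^*(XH^{1/2})$.

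The function $J$ is homogeneous of degree $-\frac12$, and $J(\n)\ll|\n|^{-1/2}\log(2|\n|/\min|n_i|)$. Hence $\int WJ=X^{3/2}\int_\cR J+O^*(HX^{1/2})$. Our choice of $H$ now gives \eqref{eq:Rstar}.

The following result supplies the main terms in both lemmas.

\begin{lem}\label{l:diag}
Let $\lambda_{q,q'}(t,t')$ be smooth functions which vanish unless $q^2\ll|t|$ and $q'^2\ll|t'|$. For $t,t'\ll X$, suppose that $\lambda_{q,q'}$, $t\partial_t\lambda_{q,q'}$ and $t'\partial_{t'}\lambda_{q,q'}$ are $O^*(1/qq')$, and that
\begin{equation}\label{eq:approx}
\lambda_{q,q'}(t,t')=\ell_q(t)\ell_{q'}(t')+O^*\big(q'^{-1}|t|^{-\frac12}+q^{-1}|t'|^{-\frac12}\big)
\end{equation}
when $q,q'\le X^{1/4}$. Write $\lambda=\lambda_{q_1,q_2}(n_1/a_1,n_2/a_2)$ and $\fS_\lambda=A^{-1}\sum^\dagger\lambda\,\ell_{q_3}(n_3/a_3)$. Then for any polygon $\cP$,
$$
\sumd\sum_{h\in\ZZ}\tau\Big(\frac h{a_3}\Big)\frac{e((\beta_3-\xi)h)}{a_1a_2}\int_{n_3=h}1_\cP\lambda\d n_1
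=\int_\cP\fS_\lambda+\cD_3(\cP)+O^*(X^{\frac54}).
$$
\end{lem}

\begin{proof}
Multiplying $(\xi,\beta)$ by a unit modulo $Nq_0$ does not change the $q_i$. We may therefore replace the exponential by $c_{q_3}(h/a_3)/\varphi(q_3)$. As a function of $h$, the inner integral has derivative $O^*(1/q_1q_2)$, apart from jumps at the $h_{\mathcal I}$. Only $q_0\ll AX$ can occur, and over this range $\sum^\dagger(a_1q_1a_2q_2)^{-1}\lx1$. Partial summation and the second part of \eqref{eq:Dq} now give the result, except that $\lambda$ stands in place of $\ell_{q_1}\ell_{q_2}$ in \eqref{eq:D}.

To exchange them we use \eqref{eq:qi} and \eqref{eq:Dq} with $\theta=\frac13$. The terms with $q_0>X^{1/4}/N$ cost $\lx X^{4/3}\sum q_0^{\ve-4/3}\lx X^{5/4}$. By \eqref{eq:approx}, the others cost $\lx X^{5/6}\sum q_0^{-1/3}\ll X$.
\end{proof}

Finally, fix a smooth function $V$ on $(0,\infty)$ that vanishes for large $t$ and satisfies $V(t)+V(1/t)=2$. Its Mellin transform $\widetilde V(s)$ is odd and decays rapidly in vertical strips. Its only pole is simple, at $s=0$, with residue $2$. For $m\ne0$ we have
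\begin{equation}\label{eq:hyp}
\tau(m)=\sum_{d\mid m}V\big(d/\sqrt{|m|}\big).
\end{equation}

\section{Theorem \ref{t:3}: thin regions}\label{s:thin}

In this section we prove Lemma \ref{l:thin}. We may assume that $H\le X$ and that $V(t)=0$ for $t\ge2$. By \eqref{eq:hyp} we have $\tau(m)=\sum_qc_q(m)\lambda_q(m)$, where
$$
\lambda_q(t)=\sum_{q\mid d}\frac{V(d/\sqrt{|t|})}{d}
=\frac1{2\pi i}\int_{(\ve)}\widetilde V(s)\zeta(1+s)\frac{|t|^{s/2}}{q^{1+s}}\d s.
$$
Thus $\lambda_q(t)=0$ for $|t|\le q^2/4$. Also $t^l\lambda_q^{(l)}(t)\ll_l|t|^\ve/q$ and $\lambda_q(t)=\ell_q(t)+O(|t|^{-1/2})$.

Put $Q=10\sqrt H$ and write $\tau=\tau^\sharp+\tau^\flat$, where $\tau^\sharp$ consists of the terms with $q\le Q$. Then $\tau^\flat(m)=0$ for $|m|\le25H$. Let $w_I(u)=w(u/H-I)$, for $I\in\ZZ$, be a smooth partition of unity with $w$ supported in $[-1,1]$. Set
$$
S_I(\alpha)=\sum_m\tau^\flat(m)w_I(m)e(\alpha m),
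$$
and define $S_I^\sharp$ similarly.

\begin{lem}\label{l:mom}
For $Y\ll X$ and all $\alpha$, we have
$$
\sum_{|I|\le Y/H}|S_I(\alpha)|^2\lx Y,\qquad
\sum_{|I|\le Y/H}\int_0^1|S_I(\alpha)|^4\d\alpha\lx YH.
$$
\end{lem}

\begin{proof}
We may restrict to $IH\asymp Y$ and $I\ge24$, so that $H\ll Y\ll H^2$. By Poisson summation,
\begin{equation}\label{eq:SI}
S_I(\alpha)=\sum_{q>Q}\ \sum_{b\in\ZZ,\ (b,q)=1}\int\lambda_q(u)w_I(u)e((\alpha-b/q)u)\d u.
\end{equation}
Only $|\alpha-b/q|\lx1/H$ matters, and these fractions are $\gg1/Y$ apart. Cauchy's inequality, partial summation and the mean value theorem for exponential sums bound the first sum by $O^*(HY\sum_{b/q}q^{-2})$. There are $O^*(Q_1^2/H)$ fractions with $q\sim Q_1\gg Q$, and the first estimate follows.

For the second, write $\alpha=b/q+z$ with $(b,q)=1$, $q\le\sqrt H$ and $|z|\le1/(q\sqrt H)$. Vorono\"\i's formula \cite[Theorem 1.7]{Ju} states that, for $g\in C_c^\infty(0,\infty)$,
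\begin{multline}\label{eq:vor}
\sum_m\tau(m)e\Big(\frac{bm}q\Big)g(m)=\int g\ell_q\\
+\frac1q\sum_{m\ge1}\tau(m)\int g(u)\Big\{4e\Big(\frac{\bar bm}q\Big)K_0-2\pi e\Big(\frac{-\bar bm}q\Big)Y_0\Big\}\Big(\frac{4\pi\sqrt{mu}}q\Big)\d u.
\end{multline}
We take $g(u)=w_I(u)e(zu)$. The terms with $K_0$ contribute $O(H/\sqrt Y)$, which is $O(\sqrt H)$.

We claim that $S_I^\sharp(\alpha)=\int g\ell_q+O^*(\sqrt H)$. In the analogue of \eqref{eq:SI}, the fraction $b/q$ gives $\int g\ell_q+O(H/\sqrt Y)$. Any other fraction $b'/q'$ gives
$$
O^*\big(Hq'^{-1}(1+H|\alpha-b'/q'|)^{-2}\big).
$$
This is $O^*(\sqrt H)$, because $|\alpha-b'/q'|\ge1/(2qq')$ when $q'\le\frac12\sqrt H$. By spacing, the fractions with $q'\sim Q'$ other than the two nearest to $\alpha$ give $O^*(Q')$ in total. The claim follows. Errors of size $O^*(\sqrt H)$ are acceptable, so only the terms with $Y_0$ remain.

For $x\gg1$ we have $Y_0(4\pi x)=\sum_\pm y_\pm(x)e(\pm2x)$, with $x^ly_\pm^{(l)}(x)\ll_l x^{-1/2}$. Fix the sign, say $+$, and ranges $q\sim Q_1$ and $m\sim M$. Integration by parts lets us assume that $M\lx Y/H$. Put
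$$
K=1+Q_1\sqrt{MY}/H\lx1+Q_1YH^{-\frac32}.
$$
The derivative of the phase is $z+\sqrt{m/u}/q$. It varies by $O(H\sqrt M/(Q_1Y^{3/2}))$ on the support of $w_I$, and it changes by $\asymp1/(Q_1\sqrt{MY})$ when $m$ increases by $1$. So, for given $I,q,z$, the integral is negligible unless $m$ lies in an interval of length $\lx K+MH/Y\lx K$.

Cut the range of $m$ into blocks $B$ of length $K$, and put
$$
F_B(\phi,t)=\sum_{m\in B}\tau(m)y_+(t\sqrt m)e(\phi m+2t\sqrt m).
$$
Only $O^*(1)$ blocks matter for each $I,q,z$, so we may sum the fourth powers of the blocks separately. The inequalities of Hausdorff--Young and H\"older give
$$
\int_\RR\Big|\int w_I(u)F_B\Big(\frac{-\bar b}q,\frac{\sqrt u}q\Big)e(zu)\d u\Big|^4\d z
\ll H^2\int\Big|w_I(u)F_B\Big(\frac{-\bar b}q,\frac{\sqrt u}q\Big)\Big|^4\d u.
$$
We sum over $I$, substitute $u=q^2t^2$, and apply the large sieve to $F_B^2$ at the points $-\bar b/q$. The total is
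\begin{equation}\label{eq:four}
\lx\frac{H^2Y(Q_1^2+K)}{Q_1^4}\sum_B\EE_t\int_0^1|F_B(\phi,t)|^4\d\phi,
\end{equation}
where $\EE_t$ is a smooth average over $t\asymp\sqrt Y/Q_1$.

Expand the fourth power. Only quadruples with $m_1+m_2=m_3+m_4$ and
$$
\frac{|(m_1-m_3)(m_1-m_4)|}{M^{3/2}}\asymp|\sqrt{m_1}+\sqrt{m_2}-\sqrt{m_3}-\sqrt{m_4}|\lx\frac{Q_1}{\sqrt Y}
$$
matter. For these, $|m_1-m_3|$, $|m_1-m_4|$ and their product are all $O^*(K)$. There are thus $O^*(MK)$ quadruples, each of weight $O^*(Q_1^2/MY)$. Hence \eqref{eq:four} is
$$
\lx H^2(K+K^2/Q_1^2)\lx H^2+HY+Y^2/H\ll HY.\qedhere
$$
\end{proof}

Label the indices so that the line in Lemma \ref{l:thin} is not a level line of $n_1$ or $n_2$. The sides in $\cD_1$ and $\cD_2$ then have length $O(H)$, so these terms are $O^*(HX^{1/3})$. In $S(\cP;\ba)$ we split the first two divisor functions as $\tau^\sharp+\tau^\flat$.

Consider first the terms involving $\tau^\flat$. Insert the partitions $w_{I_1}(n_1/a_1)$, $w_{I_2}(n_2/a_2)$ and $w_{I_3}(n_3)$. As $\cP$ is covered by $O(X/H)$ squares of side $H$ along the line, only $O(X/H)$ triples $(I_1,I_2,I_3)$ occur. For $i=1,2$, each $I_i$ occurs in $O(a_i)$ of them.

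The conditions defining $\cP$ restrict five integral linear forms to intervals. So on $\Pi\cap\ZZ^3$ the indicator function of $\sfl\cap\cP$ is a superposition of additive characters, of total weight $O^*(1)$. We detect $n_1+n_2+n_3=0$ by an integral over $\alpha$. The exponential sum over $n_3$ has $L^2$ norm $O^*(\sqrt H)$. H\"older's inequality and Lemma \ref{l:mom}, with $Y\asymp X/a_i$, bound the contribution of $\tau^\flat\tau^\flat$ by
$$
\lx\sqrt H\sum_{I_1,I_2,I_3}\|S_{I_1}\|_4\|S_{I_2}\|_4\lx\sqrt H\,(X/H)^{\frac12}(XH)^{\frac12}=XH^{\frac12}.
$$
Next, uniformly in $I$,
$$
S_I^\sharp(\alpha)\lx\mathcal M(\alpha)=\sum_{q\le Q}\frac1q\sum_{\substack{b\bmod q\\(b,q)=1}}\min\{H,\|\alpha-b/q\|^{-1}\}.
$$
The spacing of the fractions in each dyadic range of $q$ gives $\|\mathcal M\|_2^2\lx H$. By Cauchy's inequality and the first part of Lemma \ref{l:mom}, each mixed term is $\lx(X\|\mathcal M\|_2^2)^{1/2}X^{1/2}\lx XH^{1/2}$.

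It remains to treat $\tau^\sharp\tau^\sharp$. For fixed $\beta$ and $i=1,2$ we have
$$
\tau^\sharp(n_i/a_i)e(\beta_in_i)=\frac1{a_i}\sum_{\xi_i\in\QQ/\ZZ,\ q_i\le Q}\lambda_{q_i}(n_i/a_i)e(\xi_in_i),
$$
where $q_i$ is the denominator of $a_i(\xi_i-\beta_i)$ and the left side is zero unless $a_i\mid n_i$.

Consider the terms with $q_i\sim Q_i$ and $\|\xi_1-\xi_2\|\sim\kappa>0$. There are $O(\kappa a_1a_2Q_1^2Q_2^2)$ such pairs, and $\kappa\gg(a_1a_2Q_1Q_2)^{-1}$. The values of $\xi_i$ are $\gg(a_iQ_i^2)^{-1}\gg1/X$ apart. On writing $\lambda_q(t)=\int_0^{|t|}\lambda_q'$ and cutting the polygon, we may treat $\lambda_{q_i}$ as a constant of size $O^*(1/Q_i)$.

Sum the geometric series on each line $n_3=h$. This gives coefficients $O^*((a_1a_2Q_1Q_2\kappa)^{-1})$. The end points run over $O(1)$ progressions $\n_0+t\mathbf m$, with $\mathbf m\ll1$ and $m_1+m_2\ne0$. An interval of length $1/X$ contains $m_1\xi_1+m_2\xi_2$ for $O(1+\kappa(a_1+a_2)Q^2)$ pairs. Indeed, if $m_2\ne0$, say, then $\xi_1$ lies in $O(1)$ intervals of length $\kappa+1/X$, and it leaves $O(1)$ choices for $\xi_2$. By the large sieve, the sum over $t$ of the squared modulus is
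$$
\lx X\,\frac{1+\kappa(a_1+a_2)Q^2}{a_1a_2\kappa}\ll XH.
$$
These terms therefore contribute $O^*(XH^{1/2})$.

When $\xi_1=\xi_2$ we replace the sum over $n_1$ by an integral, at a total cost $O^*(X)$. We then apply Lemma \ref{l:diag} with $\lambda_{q,q'}=\lambda_q\lambda_{q'}1_{q,q'\le Q}$. Since \eqref{eq:approx} holds for all $q,q'\le Q$, splitting at $q_0=Q/N$ gives
$$
\fS_\lambda-\fS\lx Q^{-1}+|n_1|^{-\frac12}+|n_2|^{-\frac12},
$$
up to harmless factors $1+|\log|n_i||$. The integral of this over $\cP$ is $O^*(XH^{1/2})$. As $X^{5/4}\le XH^{1/2}$, Lemma \ref{l:thin} follows.

\section{Theorem \ref{t:3}: smooth weights}\label{s:smooth}

We now begin the proof of Lemma \ref{l:smooth}. As is customary for moments of $L$-functions (see \cite{Yo}), we insert a polynomial that cancels unwanted poles. Put
$$
G(\bs)=\prod_{i=1}^3(1-s_i^2)\prod_{\pm,\pm,\pm}(1\pm s_1\pm s_2\pm s_3),\qquad
\cV(\mathbf t)=G(t_1\partial_1,t_2\partial_2,t_3\partial_3)\prod_{i=1}^3V(t_i).
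$$
The polynomial $G$ is even in each variable, and $(t\partial_t)^{2l}V$ changes sign under $t\mapsto1/t$ when $l\ge1$. So the product of three copies of \eqref{eq:hyp} remains true with $\cV$ in place of $\prod V$.

For $v=(b,d)$ and $v'=(b',d')$ write $[v,v']=bd'-b'd$. Given $\bv=(v_1,v_2,v_3)\in(\RR^2)^3$ and $u\in\RR^2$, set
$$
d_i=[u,v_i],\qquad\omega_i=[v_j,v_k],\qquad k_i=\frac{\omega_i}{d_jd_k}
$$
for cyclic $(i,j,k)$. Then $\sum\omega_iv_i=0$, and so $\bk\in\Pi$. Define
$$
F(\bv,u)=\frac1{d_1d_2d_3}\int W(\n)\,\cV\bigg(\Big(\frac{d_i}{N\sqrt{a_i|n_i|}}\Big)_{i}\bigg)e(k_1n_2-k_2n_1)\d\n
$$
if all $d_i>0$, and $F=0$ otherwise. This function is invariant under $\SL_2(\RR)$.

Let $u_0=(1,0)$. Its stabiliser $U$ in $\SL_2(\ZZ)$ is generated by $(b,d)\mapsto(b+d,d)$. Put
$$
\Gamma_i=\{(b,d)\in\ZZ^2:Na_i\mid d,\ b\equiv\beta_id\ (\mathrm{mod}\ N)\},\qquad
\psi(\bv)=N^3\EE_\beta\prod_{i=1}^31_{\Gamma_i}(v_i).
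$$
The lattice $\Gamma_i$ has determinant $N^2a_i$ and contains $A'\ZZ^2$. When $Na_i\mid d$ and $n\in\ZZ$ we have
$$
1_{d\mid Nn}\,e(\beta_in)=\frac Nd\sum_{b\bmod d,\ (b,d)\in\Gamma_i}e(bn/d).
$$
Also $\sum n_ib_i/d_i=k_1n_2-k_2n_1$ when $u=u_0$. Poisson summation on $\Pi\cap\ZZ^3$ therefore gives
\begin{equation}\label{eq:P1}
\sum_{\n\in\sfl}W(\n)\prod_{i=1}^3\tau(n_i/a_i)=\sum_{\bv\in U\backslash\ZZ^6}\psi(\bv)F(\bv,u_0).
\end{equation}
Let $\nu(W)$ be the part of the right side with $\omega_1\omega_2\omega_3\ne0$.

\begin{lem}\label{l:nu}
For a weight of any scale we have $R(W)=\nu(W)+O^*(X^{5/4})$.
\end{lem}

\begin{proof}
The rest of \eqref{eq:P1} is $\mu_1+\mu_2+\mu_3-2\mu_0$, where $\mu_i$ is the part with $\omega_i=0$ and $\mu_0$ is the part with $\bom=\mathbf 0$. Note that $(\xi d,d)\in\Gamma_i$ if and only if $Na_iq_i\mid d$. Put
$$
\Psi(\bs)=\frac{G(\bs)Z_0(\bs)}A\prod_{i=1}^3\widetilde V(s_i)\zeta(1+s_i)\Big|\frac{n_i}{a_i}\Big|^{s_i/2},\qquad
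Z_0(\bs)=\sumd\prod_{i=1}^3q_i^{-1-s_i}.
$$
Then $\mu_0=\int W\fS_0$, where $\fS_0=(2\pi i)^{-3}\int\Psi\d\bs$ over $\Re s_i=\ve$.

In $\mu_3$ we undo the Poisson summation in $v_3$. This gives the $\pi$-average of the sum in Lemma \ref{l:diag}, with
$$
\lambda_{q_1,q_2}(t_1,t_2)=\frac1{(2\pi i)^2}\int_{(\ve)}\int_{(\ve)}G(s_1,s_2,0)\prod_{i=1}^2\widetilde V(s_i)\zeta(1+s_i)\frac{|t_i|^{s_i/2}}{q_i^{1+s_i}}\d s_i.
$$
Moving the lines to $\Re s_i=-1$ verifies \eqref{eq:approx}. The density $\fS_\lambda$ is obtained from $\fS_0$ by replacing the integral over $s_3$ by the residue at $0$. Likewise $\fS$ is the triple residue of $\Psi$ at $\mathbf 0$. It remains to compare these three densities.

Write $s=s_1+s_2+s_3$. The Euler factor of $Z_0$ at $p\nmid A'$ is $(1-p^{-3-s})/(1-p^{-2-s})$. At $p\mid A'$, the terms with $v_p(q_0)>v_p(A')$ form a geometric series of ratio $p^{-2-s}$. So $Z_0(\bs)/\zeta(2+s)$ is holomorphic for $\Re s>-2$, and $G$ cancels the pole at $s=-1$. If $\Re s_1=-\frac32$ and $|\Re s_2|,|\Re s_3|\le\ve$, then \eqref{eq:qi} gives
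$$
\frac{a_1^{3/4}Z_0(\bs)}{A\,\zeta(2+s)}\lx\sum_{q_0\mid A'^2}q_0\cdot q_0^{\frac12}\cdot q_0^{-2}\lx1.
$$
Hence replacing the integral over $s_i$ by the residue at $0$ costs $O^*(|n_i|^{-3/4})$, up to factors $|n_j|^{\pm\ve}$. This integrates to $O^*(X^{5/4})$, and the lemma follows.
\end{proof}

From now on all triples $\bv$ satisfy $\omega_1\omega_2\omega_3\ne0$. Then $F$ is smooth and compactly supported in $u$. The map $u\mapsto\bk$ takes the cone on which all $d_i>0$ bijectively to the sector of $\Pi$ on which all $k_i\omega_i>0$. A direct calculation gives
\begin{equation}\label{eq:jac}
\d u=\frac{\d\bk}{2|k_1k_2k_3|},\qquad k_1k_2k_3=\frac{\omega_1\omega_2\omega_3}{(d_1d_2d_3)^2}.
\end{equation}

The function $\psi$ is periodic modulo $A'$. It is invariant under all invertible upper triangular matrices modulo $A'$, since these only multiply $\beta$ by a unit. It is also invariant under multiplying any one $v_i$ by a unit. Define $\rho(\bv,u)=\psi(g^{-1}\bv)$ if $u\equiv gu_0$ modulo $A'$ for some $g\in\SL_2(\ZZ)$, and $\rho=0$ otherwise. This is well defined, and is unchanged when $u$ is multiplied by a unit modulo $A'$.

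Replacing $W$ by $mW_m$ turns $F(\bv,u)$ into $F(\bv,mu)$. By unfolding and a second Poisson summation,
\begin{equation}\label{eq:P2}
\sum_{(m,A')=1}m\nu(W_m)=\sum_\bv\sum_{u\in\ZZ^2}\rho(\bv,u)F(\bv,u)
=\sum_\bv\sum_{y\in\ZZ^2}\widehat\rho(\bv,y)\widehat F(\bv,y/A').
\end{equation}
Here $\bv$ runs over integral triples modulo $\SL_2(\ZZ)$, and
$$
\widehat\rho(\bv,y)=\frac1{A'^2}\sum_{u\bmod A'}\rho(\bv,u)e\Big(\frac{[u,y]}{A'}\Big),\qquad
\widehat F(\bv,y)=\int F(\bv,u)e(-[u,y])\d u.
$$
We have $\nu(W_m)=0$ unless $m\ll\sqrt X$. For $m>\sqrt X$, Lemmas \ref{l:thin} and \ref{l:nu} give $\nu(W_m)\lx1$. Hence the sum in Lemma \ref{l:smooth} equals
\begin{equation}\label{eq:split}
\Sigma_0(W)+\Sigma_1(W)+O^*(X^{\frac54}),
\end{equation}
where $\Sigma_0$ and $\Sigma_1$ are the parts of \eqref{eq:P2} with $y=0$ and $y\ne0$.

\section{Theorem \ref{t:3}: the dual sum}\label{s:dual}

This section is devoted to the following estimate.

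\begin{lem}\label{l:dual}
For $W$ as in Lemma \ref{l:smooth}, we have
$\Sigma_1(W)\lx A^{\frac12}X^{\frac32}H^{-\frac12}+AX^{2+\delta}H^{-\frac32-\delta}$.
\end{lem}

\subsection*{Localisation}
Write $\cV=\prod_i(1+t_i\partial_i)\cV_0$. We insert smooth dyadic partitions $d_i\asymp D_i$ next to $\cV_0$, inside these three operators. We also insert partitions $|k_i|\asymp\kappa_i$. From now on $F$ denotes one of the resulting pieces. Scaling $v_i$ does not change $\bk$, so that
\begin{equation}\label{eq:mean}
\int_0^\infty F(\ldots,tv_i,\ldots,u)\,t\d t=0\qquad(i=1,2,3).
\end{equation}
Label the indices so that $\kappa_3$ is least. Then $\kappa_1\asymp\kappa_2\asymp\kappa=\max\kappa_i$. On the support we have $|\omega_i|\asymp\Omega_i=\kappa_iD_jD_k$. We may assume that $D_i\ll\sqrt{a_iX}$ and $\Omega_i\gg1$. Integration by parts in $\n$ shows that the pieces with $\kappa>(AX)^\ve/H$ are negligible in total. This leaves $O^*(1)$ pieces. Put
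$$
\Theta=1+X\kappa\lx X/H,\qquad Y=X+\kappa_3^{-1}\ll A^{\frac12}X.
$$

By partial summation in $n_1,n_2,n_3$, the amplitude in the integral defining $F$ is a superposition of indicator functions of polygons. The total weight is $O^*(1)$, and the weights depend smoothly on the $d_i/D_i$. Green's formula therefore gives
\begin{equation}\label{eq:K}
F\lx\frac{K(\bk)}{D_1D_2D_3},\qquad K(\bk)=\min\{X,|\bk|^{-1}\}\sum_l\min\{X,|l(\bk)|^{-1}\},
\end{equation}
where $l$ runs over our five linear forms. Regarding $F$ as a function of $\mathbf d$ and $\bk$, the same bound holds after any fixed number of the operators $d_i\partial_{d_i}$ and $Y^{-1}\partial_\bk$.

On the region $|k_i|\asymp\kappa_i$ we have
\begin{equation}\label{eq:Knorm}
\|K\|_1\lx1,\qquad\|K\|_2\ll\frac{X^2\kappa^{1/2}}{\Theta Y\kappa_3^{1/2}}(1+X\kappa_3)^\delta.
\end{equation}
Indeed the region has area $O(\kappa\kappa_3)$, and $|l(\bk)|\gg\kappa_3$ on it, with one exception. This occurs when $l$ is not proportional to any $n_i$ and $\kappa_3\asymp\kappa$. In that case $\delta=\frac12$, and \eqref{eq:Knorm} follows by direct integration.

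We unfold the sum over $y\ne0$, taking $y=mu_0$ with $m\ge1$ and $\bv$ modulo $U$. Averaging $u=(u_1,u_2)$ over multiplication by units gives
$$
\widehat\rho(\bv,mu_0)=\frac1{A'^2\varphi(A')}\sum_{u\bmod A'}c_{A'}(mu_2)\rho(\bv,u).
$$
This is a combination of indicator functions of products $\Gamma_1'\times\Gamma_2'\times\Gamma_3'$, where $\Gamma_i'=g\Gamma_i$. Its total weight is $O^*((m,A')/A')$. Let $U'$ be the subgroup of index $A'$ in $U$, which preserves each $\Gamma_i'$. For $r=m/A'$ put
$$
B(r)=\frac1{A'}\sum_{\bv\in U'\backslash\prod\Gamma_i'}f(\bv),\qquad f(\bv)=\int F(\bv,u)e(ru_2)\d u.
$$
Write $v_i=(b_i,z_i)$. Differentiating $F$ with respect to $u$ along $v_i$ costs a factor $O(D_i\kappa\Theta)$. So $f$ is negligible unless
\begin{equation}\label{eq:trunc}
|z_i|/D_i\lx\kappa\Theta/r\qquad(i=1,2,3).
\end{equation}
In particular we may assume that $r$ is at most a fixed power of $AX$. We will show that
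\begin{equation}\label{eq:B}
B(r)\lx r^{-1}A^{\frac12}X\Theta^{\frac12}+r^{-2}X^2\kappa^{\frac32}\Theta^\delta.
\end{equation}
Summing this against $(m,A')/A'$ proves Lemma \ref{l:dual}.

We will use the following count twice. For given $(z_j,z_k)\ne(0,0)$, at most $2\Omega$ integral pairs $(v_j,v_k)$ modulo $U$ have $0<|[v_j,v_k]|\le\Omega$. This is because the determinant is a multiple of $\gcd(z_j,z_k)$, and each value arises from $\gcd(z_j,z_k)$ classes.

\subsection*{The terms with $z_1z_2z_3=0$}
Suppose that $v_i=(b,0)$. Then $|u_2|\asymp D_i/|b|$ on the support of $F$. Along a ray $u=tu'$, with $t\asymp1$, we have $\bk=t^{-2}\bk'$. The proof of \eqref{eq:K} expresses $F$ on this ray as a superposition of smooth bumps times $e(\alpha t^{-2})$, with $\alpha\ll X\kappa$. The total weight is $O^*(K(\bk')/D_1D_2D_3)$. The derivative tests apply to the phase $\alpha t^{-2}+ru_2't$ uniformly in $\alpha$. With \eqref{eq:jac} they give
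$$
f(\bv)\lx\Big(\frac{|b|}{rD_i}\Big)^{\frac12}\frac{\|K\|_1}{D_1D_2D_3\kappa_1\kappa_2\kappa_3},
$$
and $f$ is negligible unless $rD_i/|b|\lx\Theta$.

Since $|\omega_j|=|bz_k|$ and $|\omega_k|=|bz_j|$, there are $O(\Omega_1\Omega_2\Omega_3/b^2)$ triples modulo $U$ for each $b$. Their contribution to $B(r)$ is
$$
\lx\sum_{|b|\gtrapprox rD_i/\Theta}\frac{D_1D_2D_3}{|b|^{3/2}(rD_i)^{1/2}}\lx\frac{D_jD_k\Theta^{1/2}}r,
$$
which is acceptable in \eqref{eq:B}.

\subsection*{The remaining terms}
We will apply Cauchy's inequality in two of the vectors and Parseval's identity in the third. To choose the third, put
$$
s_i=\frac{z_i}{D_i}\Big|\frac{\omega_i\Omega_j\Omega_k}{\Omega_i\omega_j\omega_k}\Big|^{\frac12},\qquad
\chi_1=\chi\Big(\frac{\kappa^2s_3^2}{\kappa_3^2(s_1^2+s_2^2)}\Big),\qquad\chi_3=1-\chi_1.
$$
Here $\chi$ is smooth, equals $1$ near $0$, and has sufficiently small support. The $s_i$ are unchanged by positive scalings of the three vectors, and $|s_i|\asymp|z_i|/D_i$. The three terms of the relation $\sum\omega_iz_i=0$ have sizes proportional to $\kappa_i|s_i|$. So on the support of $\chi_1f$ we have
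$$
|s_1|\asymp|s_2|,\qquad|s_3|\ll|s_2|\kappa_3/\kappa,
$$
while on the support of $\chi_3f$ we have
$$
\kappa_3/\kappa\ll|s_3|/\max\{|s_1|,|s_2|\}\ll\kappa/\kappa_3.
$$

Fix $i\in\{1,3\}$. For a real pair $\mathbf p=(v_j,v_k)$ put
$$
\Phi(\mathbf p)=\sum_{v_i\in\Gamma_i'}(\chi_if)(\bv).
$$
We must bound $A'^{-1}\sum\Phi(\mathbf p)$, summed over $\mathbf p\in U'\backslash(\Gamma_j'\times\Gamma_k')$ with $z_jz_k\ne0$. By \eqref{eq:trunc} we may restrict to $\max\{|z_j|/D_j,|z_k|/D_k\}\sim\sigma$, where $\sigma\lx\kappa\Theta/r$. Call the resulting sum $B'$. For both choices of $i$, the following hold on the support.
\begin{enumerate}
\item[(a)] $|z_i|$ lies between two fixed powers of $AX$. In particular $z_i\ne0$.
\item[(b)] $b_i/z_i$ lies in an interval, depending on $\mathbf p$, of length $\Xi\ll\kappa^2/(\kappa_3\sigma^2)$.
\item[(c)] $|z_j|\le Z_j$ and $|z_k|\le Z_k$, where $\Omega_iZ_jZ_k\ll\kappa_3\sigma^2D_j^2D_k^2$.
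\end{enumerate}
For (b) we use $|b_i/z_i-b_j/z_j|\asymp\kappa_k/|s_is_j|$, with $j$ chosen so that $|s_j|\asymp\sigma$.

Let $\nabla_{jk}$ denote differentiation with respect to $v_j$ along $v_k$. Put $\eta_j=D_j^2/(Y\Omega_i)$ and $\eta_k=D_k^2/(Y\Omega_i)$. Let $\mathsf w$ denote any word of bounded length in the operators
$$
\nabla_{11},\quad\nabla_{22},\quad\nabla_{33},\quad\eta_j\nabla_{jk},\quad\eta_k\nabla_{kj}.
$$
Since $\eta_jD_k/D_j=1/(Y\kappa_i)$ and $Y\kappa_3\ge1$, these operators act by bounded matrices on each of the vectors
$$
(d_l/D_l)_l,\qquad(\omega_l/\Omega_l)_l,\qquad\Big(\frac{z_1}{D_1},\frac{z_2}{D_2},\frac{\kappa z_3}{\kappa_3D_3}\Big).
$$
Also $\eta_j\nabla_{jk}$ moves $\bk$ in a fixed direction at the rate $\eta_j\omega_i/d_j^2\ll1/Y$. Hence $\mathsf w\chi_i\ll1$, and $\mathsf wF$ satisfies \eqref{eq:K}.

The operators commute with $\SL_2(\RR)$ and with the Fourier transform in $u$. Let $U_\RR$ be the real unipotent group containing $U$. The measure on $U_\RR\backslash\RR^6$ is $\d\bom\d z_1\d z_2/|\omega_3|$. For each $\bom$, fix a triple $\bv^0$ with these determinants. Then $f(\bv)=\widehat F(\bv^0,y)$, where $[y,v^0_l]=rz_l$, and $\d z_1\d z_2/|\omega_3|=r^{-2}\d y$. Plancherel's theorem and \eqref{eq:jac} now give
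\begin{equation}\label{eq:planch}
\int_{U_\RR\backslash\RR^6}|\mathsf w(\chi_if)|^2\lx r^{-2}\|K\|_2^2.
\end{equation}

Next we pass from the sum over $\mathbf p$ to an integral. For a small constant $c_0>0$, let $\mathcal G(\mathbf p)$ be the set of pairs
$$
\big((1+t_1)v_j+t_2\eta_jv_k,\ (1+t_3)v_k+t_4\eta_kv_j\big),\qquad|t_l|\le c_0.
$$
Its volume is $\asymp D_j^2D_k^2/Y^2$, and on it $\max\{|z_j|/D_j,|z_k|/D_k\}\asymp\sigma$. As $\eta_j\eta_k\le1$, Sobolev's inequality in $t_1,\ldots,t_4$ bounds $\Phi(\mathbf p)$ by a multiple of the mean of $\Phi^*=\sum_{\mathsf w}|\mathsf w\Phi|$ over $\mathcal G(\mathbf p)$. Here the words have length at most $4$ and do not involve $\nabla_{ii}$.

Suppose that $\mathcal G(\mathbf p)$ meets $\mathcal G(\mathbf p')$, for two of our lattice pairs. Then
$$
[v_j,v_j']\ll c_0D_j^2/Y\ll c_0a_j.
$$
This determinant is a multiple of $a_j$, so it vanishes. Thus $v_j'$ is parallel to $v_j$ and of comparable length, and likewise for $v_k'$. So there are $O(g_jg_k)$ choices of $\mathbf p'$, where $g_l$ is the greatest common divisor of the coordinates of $v_l$. By our count of pairs, the sum of $g_jg_k$ over $\mathbf p$ modulo $U'$ is
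$$
\ll A'\sum_{g_j\le Z_j}\sum_{g_k\le Z_k}g_jg_k\cdot\frac{\Omega_i}{g_jg_k}\cdot\frac{Z_jZ_k}{g_jg_k}\lx A'\Omega_iZ_jZ_k.
$$
Cauchy's inequality and (c) yield
\begin{equation}\label{eq:CS}
|B'|^2\lx Y^2\kappa_3\sigma^2\cdot\frac1{A'}\int|\Phi^*|^2,
\end{equation}
the integral being over the union of the $\mathcal G(\mathbf p)$, modulo $U'$.

We integrate first along the orbits of $U_\RR$. Let $h(b,z)$ be $\mathsf w(\chi_if)$, viewed as a function of $v_i$. Write $\Gamma_i'=\{(b_0l+\beta_0z,z):l\in\ZZ,\ z\in z_0\ZZ\}$, where $b_0,z_0\in\NN$ and $b_0\mid A'$. Poisson summation in $l$ gives
$$
\sum_{(b,z)\in\Gamma_i'}h(b+\alpha z,z)=\frac1{b_0}\sum_{t\in b_0^{-1}\ZZ}e(t(\alpha+\beta_0))\sum_{z_0\mid z,\ z\mid b_0t}\phi(z,t),
$$
where $\phi(z,t)=|z|\int h(z\xi,z)e(-t\xi)\d\xi$. This is negligible when $|t|$ exceeds a large power of $AX$.

The inner sum is $O^*(\int|\partial_z\phi|\d z)$. For $t\ne0$ this follows from the divisor bound. For $t=0$ it holds because $\int\phi\d z=0$, by \eqref{eq:mean} and the scale invariance of $\chi_i$. By (a), its square is $O^*(\int|z\partial_z\phi|^2\d z/|z|)$. Moreover, if $g$ is supported in an interval of length $\Xi$, then
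$$
b_0^{-1}\sum_{t\in b_0^{-1}\ZZ}|\widehat g(t)|^2\ll(1+\Xi)\|g\|_2^2.
$$
So (b) and Parseval's identity give
$$
\frac1{A'}\int_0^{A'}\Big|\sum_{(b,z)\in\Gamma_i'}h(b+\alpha z,z)\Big|^2\d\alpha\lx(1+\Xi)\int_{\RR^2}|(1+\nabla_{ii})h|^2.
$$
Combining this with \eqref{eq:planch} and \eqref{eq:CS}, we obtain
$$
B'\lx r^{-1}Y(\kappa+\kappa_3^{\frac12}\sigma)\|K\|_2
\lx r^{-1}X(\kappa Y)^{\frac12}+r^{-2}X^2\kappa^{\frac32}\Theta^\delta,
$$
by \eqref{eq:Knorm}. Since $\kappa Y\ll A^{1/2}\Theta$, this proves \eqref{eq:B}, and with it Lemma \ref{l:dual}.

\section{Theorem \ref{t:3}: the secondary term}\label{s:sec}

To finish the proof of Lemma \ref{l:smooth} we show that $\Sigma_0(W)=c'_\ba\int WJ$. We have
$$
\widehat\rho(\bv,0)=\kappa_0\,\EE_g\psi(g\bv),\qquad
\kappa_0=\prod_{p\mid A'}(1-p^{-2})=\frac1{\zeta(2)}\sum_{(m,A')=1}m^{-2},
$$
where $g$ runs over $\SL_2(\ZZ/A'\ZZ)$. By the invariance of $\psi$, we may equally let $g$ run over $\mathrm{GL}_2(\ZZ/A'\ZZ)$.

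Let $\varrho(\bom)$ be the sum of $\EE_g\psi(g\bv)$ over the $\SL_2(\ZZ)$-orbits of triples with determinants $\bom$. Through the row lattice of the $2\times3$ matrix $\bv$, these orbits correspond to the sublattices of index $\gcd(\bom)$ in $\bom^\perp\cap\ZZ^3$. The Chinese remainder theorem gives $\psi=\prod_p\psi_p$, with $0\le\psi_p\le p^{3v_p(N)}$. Hence $\varrho=\prod_p\varrho_p$, where $\varrho_p$ is the corresponding sum over $\ZZ_p$. Because $\psi_p$ is invariant under scaling each $v_i$ by a unit, $\varrho_p$ depends only on the valuations $v_p(\omega_i)$.

For $p\nmid A'$ the factor $\varrho_p$ is the sum of the powers of $p$ dividing $\gcd(\bom)$. It follows that
$$
Z(\mathbf w)=\sum_{\bom\in\NN^3}\frac{\varrho(\bom)}{\omega_1^{w_1}\omega_2^{w_2}\omega_3^{w_3}}
$$
equals $\zeta(w_1)\zeta(w_2)\zeta(w_3)\zeta(w_1+w_2+w_3-1)$ times a finite product over $p\mid A'$. This product is holomorphic when all $\Re w_i>\frac13$. At $w_1=w_2=w_3=\frac12$ its factors are
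\begin{equation}\label{eq:sigma}
\sigma_p(\ba)=(1-p^{-\frac12})^4\sum_{\nu_1,\nu_2,\nu_3\ge0}\frac{\varrho_p(p^{\nu_1},p^{\nu_2},p^{\nu_3})}{p^{(\nu_1+\nu_2+\nu_3)/2}}.
\end{equation}
Thus $\sigma_p(\ba)$ is a weighted average of $\psi_p$, in which every non-empty open subset of $\ZZ_p^6$ has positive weight. In particular $c_\ba\ll1$.

Put $w_i=\frac12(1+s_j+s_k-s_i)$, so that $\prod d_i^{-1-s_i}=\prod|k_i/\omega_i|^{w_i}$. Mellin inversion and \eqref{eq:jac} give
\begin{equation}\label{eq:S0}
\Sigma_0(W)=\frac{\kappa_0}{2(2\pi i)^3}\int G(\bs)Z(\mathbf w)I(\bs)\prod_{i=1}^3\widetilde V(s_i)\d\bs
\end{equation}
on the lines $\Re s_i=2$, where
$$
I(\bs)=\int_\Pi\prod_i|k_i|^{w_i-1}\int_\Pi W(\n)\prod_i|n_i|^{s_i/2}e(k_1n_2-k_2n_1)\d\n\d\bk.
$$
Here the sign patterns of $\bom$ have assembled the sectors into the whole plane. Since $G$ cancels the poles of $Z$, we may move the lines together to any positive abscissa.

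We claim that $\Sigma_0(W)$ does not depend on $V$. Replacing $W(\n)$ by $W(\n/t)$ multiplies $I(\bs)$ by $t^{3/2}$. Let $t\to\infty$, with $W$ and $\ba$ fixed. By \eqref{eq:split} and Lemma \ref{l:dual}, the sum in Lemma \ref{l:smooth} for the dilated weight is $t^{3/2}\Sigma_0(W)+O(t^{5/4+\ve})$. That sum does not involve $V$, which proves the claim.

We may therefore replace $V(t)$ by $V(t^{1/\eta})$, and so $\widetilde V(s)$ by $\eta\widetilde V(\eta s)$. Take $\Re s_i=1/\eta$ in \eqref{eq:S0} and let $\eta\to\infty$. As $V(1)=1$, dominated convergence gives
$$
\Sigma_0(W)=\tfrac12\kappa_0Z(\tfrac12,\tfrac12,\tfrac12)I(\mathbf 0)=c'_\ba I(\mathbf 0).
$$
Finally, $|k|^{-1/2}$ is its own Fourier transform. Detecting $k_1+k_2+k_3=0$ by a Fourier integral in $t$, we find that the transform of $|k_1k_2k_3|^{-1/2}$ on $\Pi$ is $J$. This is justified by inserting Gaussian factors, since the damped transforms remain $O(|t|^{-1/2})$. Thus $I(\mathbf 0)=\int WJ$. This completes the proofs of Lemma \ref{l:smooth} and Theorem \ref{t:3}.

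\section{Treatment of $T(X)$}\label{s:T}

We now prove Theorem \ref{t:1}, using a variant of the identity of la Bret\`eche and Browning \cite{BB} employed in \cite[\S4]{Br}. Let $\tau_p(t)=\max\{0,1+v_p(t)\}$, and write $t_p(\x;\ba)=\prod_i\tau_p(L_i(\x)/a_i)$. Suppose that $C(\x)\ne0$. Expanding in the valuations shows that
$$
\tau_p(C(\x))=t_p(\x;1,1,1)-\sum t_p(\x;p,p,1)+2t_p(\x;p,p,p),
$$
where the sum is over the three permutations. We use this when $p\mid2N$. If $p\nmid2N$ and $p$ divides two of the $L_i(\x)$, then $p\mid\x$. For these primes we use instead
$$
\tau_p(C(\x))=t_p(\x;1,1,1)+1_{p\mid\x}\Big(\sum t_p(\x/p;p,1,1)-4t_p(\x/p;1,1,1)\Big).
$$
Multiplying over $p$ gives
\begin{equation}\label{eq:T}
T(X)=\sum_{l\le X}\sum_\ba\lambda(l,\ba)\,S\big(l^{-1}X\cR;(|r_i|a_i)_i\big).
\end{equation}
Here $\lambda$ is multiplicative, is $O(l^\ve)$, and is supported on $a_1a_2a_3\mid(2N)^3l$.

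We apply Theorem \ref{t:3} to each term. The errors total
$$
\ll\sum_{l\le X}l^{\frac14+\ve}(X/l)^{\varpi+\ve}\ll X^{\varpi+\ve}.
$$
In the first two main terms the sum over $l$ can be completed at a cost $O(X^{1+\ve})$.

Consider the boundary terms. They vanish unless $x_1$ or $x_2$ divides $C$, since otherwise no $n_i$ is constant on a side of $\cR$. In any case \eqref{eq:qi} and \eqref{eq:Dq} give $\cD(X\cR)\lx X^{1+\theta}$, so they total $O(X^{1+\theta+\ve})$. As $\theta\ge\frac14$, this proves the asymptotic formula. The polynomial is necessarily the one in \eqref{eq:br}.

It remains to show that $c>0$. We have
$$
c=\frac{\zeta(\frac12)^4}{2\zeta(2)}\int_\cR J(\n)\d\n\,\prod_p\sigma_p^*,
$$
where $\sigma_p^*$ is the Euler factor of $\sum\lambda(l,\ba)l^{-3/2}\prod_p\sigma_p((|r_i|a_i)_i)$. If $p\nmid2N$ then $0\le\sigma_p\le1$, and so
$$
0<1-4p^{-3/2}\le\sigma_p^*\le1.
$$
If $p\mid2N$, then $\sigma_p^*$ is the average \eqref{eq:sigma} of
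$$
\psi_p\cdot(1-e_1e_2-e_1e_3-e_2e_3+2e_1e_2e_3).
$$
Here $\psi_p$ belongs to $\ba=(|r_i|)_i$, and $e_i$ is the indicator function of $v_p(d_i)>v_p(Nr_i)$. The second factor is $1$ if at most one $e_i$ equals $1$, and $0$ otherwise. So the product is non-negative. It is positive on the open set where $N\mid b_i$ and $v_p(d_i)=v_p(Nr_i)$ for all $i$. Hence $\sigma_p^*>0$, and Theorem \ref{t:1} is proved.

\section{Dirichlet's divisor problem}

In this section we prove Theorem \ref{t:2}. One implication is part of Theorem \ref{t:1}. For the other, let $C=x_1x_2(x_1+x_2)$, so that $N=1$. Suppose that $E(X)\ll X^{1+\vartheta}$ for some $\vartheta\in(\frac14,\frac12)$. It suffices to show that $\Delta(y)\ll y^\vartheta$.

Up to $O(X^{5/4+\ve})$, the function $E(X)$ is the sum of the boundary terms arising from \eqref{eq:T}. The two sides $x_1=X/l$ and $x_2=X/l$ contribute equally. We evaluate the integral in \eqref{eq:D} and complete the sum over $l$. For $X\ge2$ this gives
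\begin{equation}\label{eq:E}
E(X)=X\sum_{m\ge1}\Delta(X/m)\big(g(m)\log^2X+O(g^*(m)\log X)\big)+O(X^{\frac54+\ve}),
\end{equation}
where
$$
g(m)=2\sum_{\substack{l,\ba,f\\ la_1f=m}}\frac{\lambda(l,\ba)}l\sum_{\xi\in\QQ/\ZZ}\frac{\gamma_{q_1}(f)}{a_2q_2a_3q_3}.
$$
The function $g^*$ is defined in the same way, with absolute values and an extra factor $\log^2(2lq_0)$. By \eqref{eq:qi} and \eqref{eq:gam} we have $\sum g^*(m)m^{-1/4}<\infty$.

To identify $g$ we reverse \eqref{eq:gam}, obtaining
$$
(g*\tau)(h)=2\sum_{l,\ba}\frac{\lambda(l,\ba)}l\tau\Big(\frac h{la_1}\Big)\sum_{\xi\in\QQ/\ZZ}\frac{e(\xi h/l)}{a_2q_2a_3q_3}.
$$
This is an Euler product. The Fourier transform of $\tau_p(t/a_i)$ on $\ZZ_p$ is $(1-1/p)^{-1}$ divided by the $p$-part of $a_iq_i$. Parseval's identity and the identities of \S\ref{s:T} therefore show that the factor at $p$ is
$$
\Big(1-\frac1p\Big)^2\int_{\ZZ_p}\tau_p(ht(t+h))\d t=\Big(1-\frac1p\Big)^2\Big(1+v_p(h)+\frac2{p-1}\Big).
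$$
Hence
$$
g(m)=\frac{2\mu(m)}{\zeta(2)}\prod_{p\mid m}\frac2{p+1}.
$$
Its Dirichlet inverse $g^{-1}$ thus satisfies $\sum|g^{-1}(m)|m^{-1/4}<\infty$.

Put $M(X)=\sup_{0<y\le X}|\Delta(y)|y^{-\vartheta}$, which is finite. By \eqref{eq:E} and our hypothesis,
$$
\sum_mg(m)\Delta(X/m)\ll X^\vartheta\Big(1+\frac{M(X)}{\log(2+X)}\Big).
$$
This also holds trivially for $0<X<2$. Convolving with $g^{-1}$, we obtain
$$
|\Delta(X)|X^{-\vartheta}\ll1+\frac{M(X)}{\log(2+X)}.
$$
It follows that $M(X)\le O(1)+\frac12M(X)$. So $M$ is bounded, and Theorem \ref{t:2} is proved.

\end{document}
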